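# The Fast-Breaking Limit of the Reptation–Reaction Model for Living Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reptation–reaction model of Cates is the standard description of stress relaxation in wormlike micelles and other living polymers. We prove the two predictions made for it in 1987. As the ratio $\zeta$ of breaking time to reptation time tends to zero, the relaxation function becomes a single exponential, and under reversible scission the relaxation time is asymptotic to a constant times the geometric mean of the two times. We identify the constant and a correction of relative order $\zeta^{1/6}$, by an expansion valid at all frequencies.

For bond interchange the exponential law holds as well, but the predicted cube-root law fails by a factor $(\log 1/\zeta)^{2/3}$. We find the exact asymptotics in this case and for every mixture of the reactions.

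## 1. Introduction and Main Results

This paper concerns the reptation–reaction model, introduced by Cates [2] and extended to interchange reactions by Turner and Cates [10]. We recall it briefly; the physical background is in the review [3].

Living polymers are entangled chains which break and recombine continually. Their lengths are exponentially distributed, and we take the mean length as unit. After a small step strain, the stress carried by a point of a chain's confining tube is lost when a chain end passes through that point. Mark such a point, let $x,y$ be its distances to the two ends, and put $L=x+y$. Four processes act on $(x,y)$:

- *Reptation.* The mark diffuses along the chain with diffusivity proportional to $1/L$.
- *Reversible scission.* The chain is cut at a constant rate per unit length, and its ends fuse with other chains.
- *Bond interchange.* The chain is cut at a constant rate per unit length, and the part cut off is replaced by a piece of another chain.
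- *End interchange.* An end attacks an interior point of another chain and carries off one of the two pieces.

Pieces gained from other chains have exponential lengths. With $P\phi(x)=\int_0^\infty\phi(x+z)e^{-z}dz$, scission and bond interchange therefore act on each variable by
$$S\phi(x)=\int_0^x[\phi(z)-\phi(x)]\,dz+P\phi(x)-\phi(x),\qquad B\phi(x)=\int_0^x[P\phi(z)-\phi(x)]\,dz,$$
and end interchange acts by $(S+B)/2$. Take as unit of time the time $\tau_b$ in which a chain of mean length is cut once on average. Then every mixture of the three reactions has the form
$$R=\alpha S+(1-\alpha)B,\qquad 0\le\alpha\le1 .$$
The probability that the mark survives until time $t$ solves
$$\begin{aligned}&\partial_t\phi=\frac{\zeta}{x+y}(\partial_x-\partial_y)^2\phi+R_x\phi+R_y\phi,\qquad x,y>0,\\ &\phi(t,0,y)=\phi(t,x,0)=0,\qquad \phi(0,x,y)=1.\end{aligned}\tag{1.1}$$
Here $\zeta=\tau_b/\tau_{rep}$, where $\tau_{rep}$ is the reptation time of a chain of mean length. The relaxation function, its Laplace transform and the relaxation time are
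$$\mu(t)=\iint\phi(t,x,y)e^{-x-y}dx\,dy,\qquad \hat\mu(s)=\int_0^\infty e^{-st}\mu(t)\,dt,\qquad \tau=\hat\mu(0).$$
The complex modulus measured in experiments is proportional to $i\omega\hat\mu(i\omega)$.

From a scaling argument and simulations, Cates [2] predicted for $\alpha=1$ and $\zeta\to0$ that $\mu(t)\approx e^{-t/\tau}$ (the *Maxwell law*), with $\tau\asymp\zeta^{-1/2}$. For $\alpha=0$ the corresponding prediction is $\tau\asymp\zeta^{-2/3}$ [10, 11]. In physical units these times are $(\tau_b\tau_{rep})^{1/2}$ and $\tau_b^{1/3}\tau_{rep}^{2/3}$.

Later analytical work has mostly treated substitutes for (1.1), in which each reaction erases all memory of $(x,y)$. These are the Poisson renewal model [7] and the shuffling model [8]; see the comparison in [9]. Chen, Drucker, Love, Peterson and Peterson [4] solved the shuffling model by a series. For (1.1) itself, Peterson and Cates [8] formally derived a boundary layer equation and found numerically that $\tau\approx0.26\,\zeta^{-1/2}$ when $\alpha=1$. To our knowledge, none of these predictions has been proved for (1.1).

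Our first result is the Maxwell law for all reaction schemes.

**Theorem 1.1.** *As $\zeta\to0$,*
$$\sup_{0\le\alpha\le1}\ \sup_{t\ge0}\,|\mu(t)-e^{-t/\tau}|\to0 .$$
*If $\alpha$ is bounded away from zero, the error is $O(\zeta^{1/2})$.*

The second result determines $\tau$. Let $Y$ be the stationary jump process with generator $R$, and let $I_t=\int_0^t dr/Y_r$. Put
$$c_1(\alpha,s)=\frac{4(\alpha+s)^2}{\sqrt\pi}\int_0^\infty e^{-(\alpha+s)t}\,\mathbb E\sqrt{I_t}\,dt,\qquad c_2=\frac83\int_0^\infty\frac{z^{-2/3}}{e^z+1}\,dz\approx4.08 .$$

**Theorem 1.2.** (i) *For each $\alpha_0>0$ there are $C,\zeta_0>0$ such that*
$$\Big|\frac1{\hat\mu(s)}-s-c_1(\alpha,s)\zeta^{1/2}+c_2(2\alpha+s)^{1/3}\zeta^{2/3}\Big|\le C|2\alpha+s|^{1/4}\zeta^{3/4}\log^{3/2}\frac1\zeta\tag{1.2}$$
*for all $\alpha\in[\alpha_0,1]$, $\zeta\le\zeta_0$ and $\operatorname{Re}s\ge0$. In particular,*
$$1/\tau=c_1(\alpha,0)\,\zeta^{1/2}-c_2(2\alpha)^{1/3}\zeta^{2/3}+o(\zeta^{2/3}).$$
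*Moreover $2\sqrt{\pi\alpha}<c_1(\alpha,0)\le2\sqrt{\pi(2\alpha+1/2)}$.*

(ii) *Let $D=\frac\zeta2\log\frac1{\alpha+\zeta^{1/3}}$, and let $\operatorname{Ai}$ be the Airy function. If $\alpha\ge0$ and $\zeta>0$ tend to zero in any manner, then*
$$\frac1\tau\sim-2D^{2/3}\,\frac{\operatorname{Ai}'(\alpha D^{-1/3})}{\operatorname{Ai}(\alpha D^{-1/3})}.\tag{1.3}$$
*In particular, for pure bond interchange,*
$$\frac1\tau\sim\Big(\frac23\Big)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big(\zeta\log\frac1\zeta\Big)^{2/3}.\tag{1.4}$$

Thus the square-root law is true but is approached slowly: for $\alpha=1$ the ratio of the second term of $1/\tau$ to the first exceeds $0.9\,\zeta^{1/6}$ in absolute value. The cube-root law is false, by a logarithmic factor. Both effects come from the large diffusivity of short chains.

For shuffling at rate $\gamma_0$, the series of [4] has the corresponding coefficients $2\sqrt{\pi(\gamma_0+s)}$ and $c_2(\gamma_0+s)^{1/3}$, so the number $c_2$ already appears there. For scission, Theorem 1.2 shows that the choice $\gamma_0=1$ proposed in [8] reproduces neither coefficient exactly. The second one requires $\gamma_0=2$.

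The proof has three steps. In Section 2 a Volterra transformation turns the quadratic form of $R$ into that of a multiplication operator. Engler, Prüss and Webb [6] removed the integral term of uniform splitting in a similar way, by a double integration. The transformation needed here is the hazard rate isometry of Efron and Johnstone [5]. In Section 3 we construct an approximate resolvent for $\alpha\ge\alpha_0$, starting from the boundary layer equation of [8]. In Section 4 we treat $\alpha\to0$, where the reactions lose their spectral gap, by matching variational bounds. Section 5 completes the proofs.

All statements concern (1.1), in which chains of every length reptate. Further mechanisms, such as contour length fluctuations, are not considered.

## 2. The Generator

### 2.1. The Reaction Operator

We first work in $L_2(\mathbb R_+;e^{-x}dx)$. Let $\Pi\phi=P\phi(0)$ be the mean of $\phi$, and let $H=I-P$. Since $(P\phi)'=-H\phi$,
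$$P\phi(x)=\Pi\phi-\int_0^xH\phi(z)\,dz.\tag{2.1}$$
It follows that $S-B=\Pi-I$. Hence
$$R\phi=J\phi-(\alpha+x)\phi,\qquad J\phi(x)=\alpha\Pi\phi+\int_0^xP\phi(z)\,dz=\int_0^\infty j(x,z)\phi(z)\,dz,\tag{2.2}$$
where $j(x,z)=(\alpha+e^{\min(x,z)}-1)e^{-z}\in[0,1]$. The kernel $e^{-x}j(x,z)$ is symmetric and $J1=\alpha+x$. So $\Pi R\phi=0$ for bounded $\phi$.

For bounded $\phi$ we have the pointwise identity
$$|\phi|^2e^{-x}=|H\phi|^2e^{-x}-(|P\phi|^2e^{-x})'.$$
Integration gives the isometry of [5],
$$\|H\phi\|^2=\|\phi\|^2-|\Pi\phi|^2.\tag{2.3}$$
Thus $\|P\|\le2$, and $J=\alpha\Pi+P^*P$ is bounded. Integrating instead against $\alpha+x$, we obtain
$$\begin{aligned}\|\sqrt{\alpha+x}\,H\phi\|^2&=\|\sqrt{\alpha+x}\,\phi\|^2-\alpha|\Pi\phi|^2-\|P\phi\|^2\\&=\frac12\iint|\phi(x)-\phi(z)|^2j(x,z)e^{-x}dx\,dz,\end{aligned}\tag{2.4}$$
because both right-hand sides equal $(-R\phi,\phi)$. By density, (2.3) holds on the whole space, and (2.4) holds whenever $\|\sqrt{1+x}\,\phi\|<\infty$.

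### 2.2. The Quadratic Form

Let $d\nu=e^{-x-y}dx\,dy=e^{-L}dx\,dL$ and $X=L_2(\mathbb R_+^2;\nu)$. Write $\langle\phi\rangle=\int\phi\,d\nu$ and $\operatorname{Var}\phi=\|\phi-\langle\phi\rangle\|^2$. We call a segment $x+y=L$ a *chord*, and $\partial=\partial_x-\partial_y$ denotes the derivative along it.

Let $V$ consist of those $\phi\in X$ which belong to $H_0^1$ on almost every chord and satisfy $L^{1/2}\phi,\ L^{-1/2}\partial\phi\in X$. On $V$ define
$$\mathcal E(\phi)=\zeta\|L^{-1/2}\partial\phi\|^2+\mathcal R(\phi),\qquad \mathcal R(\phi)=\|\sqrt{\alpha+x}\,H_x\phi\|^2+\|\sqrt{\alpha+y}\,H_y\phi\|^2 .$$
By (2.4),
$$\|\sqrt L\,\phi\|^2-8\|\phi\|^2\le\mathcal R(\phi)\le\|\sqrt{2\alpha+L}\,\phi\|^2.\tag{2.5}$$
So $\mathcal E$ is closed, and it defines a self-adjoint realization $A\ge0$ of $-\frac\zeta L\partial^2-R_x-R_y$. The solution of (1.1) is $e^{-tA}1$. This is the survival probability of the mark, since the perturbation series in the bounded operator $J_x+J_y$ is the expansion in the number of reactions. The last expression in (2.4) shows that, for real $\phi$, passing to $|\phi|$ or $\min(\phi,1)$ does not increase $\mathcal E$.

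The operators $\Pi_x,\Pi_y$ are commuting orthogonal projections. Hence (2.3) gives
$$\operatorname{Var}\phi\le\|H_x\phi\|^2+\|H_y\phi\|^2,\qquad\text{and so}\qquad \alpha\operatorname{Var}\phi\le\mathcal E(\phi).\tag{2.6}$$

### 2.3. A Weak Poincaré Inequality

For small $\alpha$ we need a substitute for (2.6). Let $\phi\in V$ with $\|\phi\|=1$, and let $b,M>0$. On chords with $L\le M$ we use the boundary condition and the Cauchy–Schwarz inequality, and for $L>M$ we use (2.5). This gives
$$\int_{x<b}|\phi|^2d\nu\le\frac{b^2M}\zeta\mathcal E(\phi)+\frac{\mathcal E(\phi)+8}M .$$
Also $\int_{x<b}|P_x\phi|^2d\nu\le b$, since $|P_x\phi|^2\le e^x\Pi_x|\phi|^2$. These two bounds control $H_x\phi$ on $\{x<b\}$, while on $\{x\ge b\}$ we have $\alpha+x\ge\alpha+b$. Treating $y$ in the same way, we get from (2.6)
$$\operatorname{Var}\phi\le\frac{\mathcal E(\phi)}{\alpha+b}+4b+\frac{4b^2M}\zeta\mathcal E(\phi)+\frac{4(\mathcal E(\phi)+8)}M.\tag{2.7}$$

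It follows that $\lambda:=\inf\sigma(A)>0$. Otherwise there are $\phi_n$ with $\|\phi_n\|=1$ and $\mathcal E(\phi_n)\to0$, and (2.7) gives $\operatorname{Var}\phi_n\to0$. But $\int_{L<1}|\phi_n|^2d\nu\le\mathcal E(\phi_n)/\zeta\to0$, a contradiction.

### 2.4. Distance from the Exponential

The estimates here are of the kind used for reversible chains by Aldous and Brown [1]. We have $\tau=(A^{-1}1,1)$, and the Cauchy–Schwarz inequality for $\mathcal E$ gives $|\langle\phi\rangle|^2\le\tau\,\mathcal E(\phi)$. If $\alpha>0$, adding (2.6) yields $1/\lambda\le\tau+1/\alpha$.

By the spectral theorem, $\mu(t)=\int e^{-rt}\varrho(dr)$ for a probability measure $\varrho$ on $[\lambda,\infty)$, and $\tau=\int r^{-1}\varrho(dr)$. For $u,q\in(0,1]$, concavity gives $u^q-u\le1-q$. Therefore
$$0\le e^{-\lambda t}-e^{-rt}\le1-\lambda/r,\qquad r\ge\lambda .$$
Integrate this against $\varrho$, and also apply it with $r=1/\tau$. Both $e^{-\lambda t}-\mu(t)$ and $e^{-\lambda t}-e^{-t/\tau}$ then lie in $[0,1-\lambda\tau]$.

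### 2.5. Summary

**Theorem 2.1.** *For $\zeta>0$, $\alpha\in[0,1]$ and $\phi\in V$ with $\langle\phi\rangle\ne0$,*
$$0<\lambda\le\frac1\tau\le\frac{\mathcal E(\phi)}{|\langle\phi\rangle|^2},\qquad \sup_{t\ge0}|\mu(t)-e^{-t/\tau}|\le1-\lambda\tau\le\frac1{1+\alpha\tau}.$$

## 3. Reactions Which Create Ends

In this section $\alpha\ge\alpha_0$, $\operatorname{Re}s\ge0$ and $\zeta\le1/e$. Put $\gamma=2\alpha+s$ and $\ell=\log(1/\zeta)$. All constants depend only on $\alpha_0$.

### 3.1. The Boundary Layer

The process $Y$ jumps from $y$ into $dz$ at rate $j(y,z)\,dz$, with total rate $\alpha+y$. Each jump raises $Y$ by at most an independent exponential variable, so $Y$ does not explode. It is reversible with respect to $e^{-y}dy$. We write $\mathbb E_L$ for expectation given $Y_0=L$.

Let $Z$ be an independent standard Brownian motion. For $\xi\ge0$ let $T$ be the first zero of $\xi+Z(2I_t)$, and define
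$$W(\xi,L)=\mathbb E_Le^{-(\alpha+s)T}=(\alpha+s)\int_0^\infty e^{-(\alpha+s)t}\,\mathbb E_L\operatorname{erfc}\frac{\xi}{2\sqrt{I_t}}\,dt.\tag{3.1}$$
The second equality follows from the reflection principle. The function $W$ is continuous in $\xi$, and $W(0,L)=1$. Let $W_0$ be the function obtained for $s=0$. It is nonincreasing in $\xi$, and $|W|\le W_0\le1$.

Conditioning on the first jump of $Y$ gives
$$W(\xi,L)=e^{-\xi\sqrt{L(\gamma+L)}}+\int_0^\infty G_L(\xi,\xi')\,JW(\xi',L)\,d\xi'.$$
Here $J$ acts on the second variable, and $G_L$ is the Dirichlet Green function of $\gamma+L-L^{-1}\partial_\xi^2$ on the half-line. As $JW(\cdot,L)$ is bounded and continuous, $W(\cdot,L)$ is $C^2$ and
$$L^{-1}W_{\xi\xi}=(\gamma+L)W-JW.\tag{3.2}$$
For $\alpha=1$ and $s=0$ this is the boundary layer equation of [8].

Let $\sigma$ be an independent exponential time of rate $\alpha$. Since $\int_0^\infty\operatorname{erfc}(\xi/2\sqrt I)\,d\xi=2\sqrt{I/\pi}$,
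$$\int_0^\infty W_0(\xi,L)\,d\xi=\frac2{\sqrt\pi}\,\mathbb E_L\sqrt{I_\sigma}.$$
For the process killed at $\sigma$, a sojourn at $y$ lasts an exponential time $\Delta$ of rate $2\alpha+y$. Hence
$$\mathbb E\sqrt{\Delta/y}=\frac{\sqrt\pi}{2\sqrt{y(2\alpha+y)}}=\frac{\sqrt\pi}2\sqrt{1+2\alpha/y}\ \mathbb E\Delta.\tag{3.3}$$

We estimate $\mathbb E_L\sqrt{I_\sigma}$ by subadditivity of the square root. The first sojourn contributes at most $CL^{-1/2}$. The total time spent in $[1,\infty)$ contributes at most $\mathbb E\sqrt\sigma$. Since $j\le1$, the expected number of jumps into $dz$ before $\sigma$ is at most $dz/\alpha$. So the later sojourns in $(0,1)$ contribute at most $C\int_0^1z^{-1/2}dz$. Using the monotonicity of $W_0$, we conclude that
$$\xi\,|W(\xi,L)|\le\int_0^\infty W_0(\xi',L)\,d\xi'\le C(1+L^{-1/2}).\tag{3.4}$$
Fubini's theorem now applies to (3.1) and shows
$$c_1(\alpha,s)=2(\alpha+s)\int_0^\infty\!\!\int_0^\infty W(\xi,L)\,e^{-L}d\xi\,dL.\tag{3.5}$$

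### 3.2. An Approximate Resolvent

For all $x\ge0$ and $L>0$ put
$$u(x,L)=W(x/\sqrt\zeta,L),\qquad f=Ju-Lu,\qquad g(x)=\min(1,\sqrt\zeta/x).$$
Then (3.2) reads $\gamma u-\frac\zeta Lu_{xx}=f$. The operator $P$ maps $1+z^{-1/2}$ to a function bounded by $1+\sqrt\pi$. So (2.2), (3.4) and $|W|\le1$ imply
$$|f(x,L)|\le C(1+L)g(x),\qquad\int_0^\infty|f(x,L)|\,dx\le C(1+L)\sqrt\zeta.\tag{3.6}$$

Let $k=\sqrt{\gamma L/\zeta}$, so that $|\arg k|\le\pi/4$. In this sector $|1+e^{-z}|$ is bounded below. Therefore
$$q=\frac{e^{-kx}+e^{-ky}}{1+e^{-kL}}$$
is uniformly bounded. On each chord it solves $\gamma q=\frac\zeta L\partial^2q$ and equals $1$ at the ends. With $L=x+y$, define
$$w=u_1+u_2-u_3,\qquad u_1=u(x,L),\quad u_2=u(y,L),\quad u_3=u(L,L)\,q .$$
Then $w$ is bounded, $w=1$ on both axes, and
$$\gamma w-\frac\zeta L\partial^2w=f(x,L)+f(y,L).\tag{3.7}$$

Put $\phi=1-w$. By (3.6) and (3.7), $|\frac\zeta L\partial^2\phi|\le C(|\gamma|+L)$. Integration by parts on the chords then shows that $\phi\in V$, and further that $\phi\in D(A)$. By (2.2) and (3.7),
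$$(s+A)\phi=s+r,\qquad r=(J_x+J_y-L)w-f(x,L)-f(y,L).\tag{3.8}$$

### 3.3. The Residual

We show that
$$\|r\|\le C\zeta^{1/2}\ell^{3/2}.\tag{3.9}$$
Let $r_1=J_yu_1-(Ju)(x,L)$, and let $r_2$ be its mirror image under $x\leftrightarrow y$. Then
$$r=r_1+r_2+J_xu_1+J_yu_2-(J_x+J_y-L)u_3 .$$

Fix $x$ and write $p=P[u(x,\cdot)]$. Then $P_yu_1(x,y)=p(x+y)$ and $p'(z)=p(z)-u(x,z)$. Hence
$$r_1=\alpha\,[p(x)-p(0)]-\int_0^xp(z)\,dz=\int_0^x\big[(\alpha-1)p(z)-\alpha u(x,z)\big]dz .$$
By (3.4), $|u(x,z)|\le C(1+z^{-1/2})g(x)$ and $|p|\le Cg(x)$. Thus $|r_1|\le C(x+\sqrt x)\,g(x)$, which gives $\|r_1\|^2\le C\zeta\ell$.

Next, (3.4) shows that both $|u_1|$ and $|u_3|$ are at most $C\min(1,a/x)$, where $a=(1+y^{-1/2})\sqrt\zeta$. This majorant is nonincreasing in $x$, and $a\ge\sqrt\zeta$. By (2.2),
$$|J_xu_1|+|J_xu_3|\le C(1+x)\int_0^\infty\min(1,a/z)\,e^{-z}dz\le C(1+x)\,\ell\min(1,a).$$
The squared norm of the right side is at most $C\zeta\ell^3$. The mirror terms satisfy the same bounds.

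Finally, $|Lu_3|\le C(1+L^{-1/2})\sqrt\zeta$, and $L^{-1/2}\in X$. This proves (3.9).

### 3.4. The Flux

Let $F=\langle A\phi\rangle$. The reaction terms have mean zero, so
$$F=\int_0^\infty F_L\,e^{-L}dL,\qquad F_L=\frac\zeta L\int_0^L\partial^2w\,dx .$$
Multiply (3.7) by $q$ and integrate by parts over the chord. Since $q$ is symmetric,
$$F_L=\frac{2\gamma}k\tanh\frac{kL}2-2\int_0^Lq\,f(x,L)\,dx.\tag{3.10}$$
Equation (3.7) also gives $\gamma\langle w\rangle=F+2\langle f(x,L)\rangle$. With (3.6) and (3.10) we obtain
$$|F|\le C(|\gamma|\zeta)^{1/2},\qquad|\langle w\rangle|\le C(\zeta/|\gamma|)^{1/2}.\tag{3.11}$$

We compare $F_L$ with the half-line flux $F^0_L=-\frac\zeta Lu_x(0,L)$. Since $u$ is bounded and $u_{xx}$ is integrable, $u_x\to0$ at infinity. Testing the equation for $u$ with $e^{-kx}$ and with $1$ yields
$$F^0_L=\frac\gamma k-\int_0^\infty e^{-kx}f\,dx=\int_0^\infty(\gamma u-f)\,dx .$$
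In the variable $L$ we have $f=Ru+\alpha u$, so $\Pi f=\alpha\Pi u$. The last expression and (3.5) therefore give $2\int_0^\infty F_L^0e^{-L}dL=c_1(\alpha,s)\sqrt\zeta$. Subtracting twice the middle expression from (3.10), we find
$$F=c_1(\alpha,s)\sqrt\zeta-F'-F'',$$
where
$$F'=4\sqrt{\gamma\zeta}\int_0^\infty\frac{L^{-1/2}e^{-L}}{e^{kL}+1}\,dL,\qquad F''=2\int_0^\infty\!\!\int_0^\infty\big(q\,1_{x<L}-e^{-kx}\big)f\,dx\,e^{-L}dL .$$

Put $\kappa=\operatorname{Re}k\ge|k|/\sqrt2$. Omitting the factor $e^{-L}$ from $F'$ causes an error of at most
$$C(|\gamma|\zeta)^{1/2}\int_0^\infty L^{1/2}e^{-\kappa L}dL\le C\zeta .$$
The remaining expression equals $c_2\gamma^{1/3}\zeta^{2/3}$. For $\gamma>0$ this follows from the substitution $z=kL=(\gamma/\zeta)^{1/2}L^{3/2}$, and for $\operatorname{Re}\gamma>0$ it follows by analyticity.

To estimate $F''$, note that for $x<L$
$$|q-e^{-kx}|=\Big|\frac{e^{-k(L-x)}(1-e^{-2kx})}{1+e^{-kL}}\Big|\le Ce^{-\kappa(L-x)}(\kappa x)^{1/2}.$$
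With $n=\kappa L$ this gives
$$\int_0^\infty\big|q\,1_{x<L}-e^{-kx}\big|\frac{dx}x\le C\int_0^ne^{t-n}\frac{dt}{\sqrt t}+\int_n^\infty e^{-t}\frac{dt}t\le\frac C{\sqrt n}\le C\zeta^{1/4}L^{-3/4}.$$
Since $|f|\le C(1+L)\sqrt\zeta/x$, we get $|F''|\le C\zeta^{3/4}$. Altogether,
$$F=c_1(\alpha,s)\zeta^{1/2}-c_2\gamma^{1/3}\zeta^{2/3}+O(\zeta^{3/4}).\tag{3.12}$$

### 3.5. Comparison with the Resolvent

Let $\chi=(s+A)^{-1}1$, so that $\hat\mu=\hat\mu(s)=\langle\chi\rangle$. Then
$$\operatorname{Re}\hat\mu=\operatorname{Re}s\,\|\chi\|^2+\mathcal E(\chi)>0 .$$
Thus $\Sigma=1/\hat\mu-s$ is defined. Since $\|\chi\|\ge|\hat\mu|$, the same identity gives $\mathcal E(\chi)\le|\hat\mu|^2\operatorname{Re}\Sigma$. By (2.6),
$$\|\chi/\hat\mu-1\|^2\le|\Sigma|/\alpha .$$

The operator $A$ is real and symmetric, so (3.8) implies $\langle\phi\rangle=\langle\chi\,(s+r)\rangle$. Divide by $\hat\mu$ and use $s+\langle r\rangle=s\langle\phi\rangle+F$. The result is
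$$\Sigma\,(1-\langle w\rangle)-F=\langle(\chi/\hat\mu-1)\,r\rangle=O(|\Sigma|^{1/2}\|r\|).$$
For small $\zeta$ we have $|\langle w\rangle|\le1/2$. Then (3.9) and (3.11) give first
$$|\Sigma|\le C(|F|+\|r\|^2)\le C(|\gamma|\zeta)^{1/2},$$
and consequently
$$|\Sigma-F|\le C\zeta+C|\gamma|^{1/4}\zeta^{3/4}\ell^{3/2}.\tag{3.13}$$

### 3.6. Summary

Estimates (3.12) and (3.13) establish the following result.

**Theorem 3.1.** *For each $\alpha_0>0$ there are $C,\zeta_0>0$ such that (1.2) holds for $\alpha\in[\alpha_0,1]$, $\zeta\le\zeta_0$ and $\operatorname{Re}s\ge0$. In this range $1/\tau\le C\zeta^{1/2}$.*

## 4. Dominant Bond Interchange

### 4.1. The Scales and the Airy Problem

All limits in this section are taken as $(\alpha,\zeta)\to(0,0)$. Put
$$\Lambda=\frac12\log\frac1{\alpha+\zeta^{1/3}},\qquad D=\zeta\Lambda,\qquad\theta=\alpha+D^{1/3},\qquad\delta=(D/\theta)^{1/2}.$$
Here $\delta$ will be the width of the boundary layer, and $\theta$ the rate at which reactions remove the mark from it. We have $\Lambda\to\infty$, and eventually $e^{-2\Lambda}\le\theta\le\Lambda^{1/3}e^{-2\Lambda}$. With $a=\alpha/\theta$ we have $\delta/\theta=(1-a)^{3/2}$. Hence
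$$\tfrac12\log(1/\theta)\sim\Lambda,\qquad\theta\Lambda^2\to0,\qquad\tfrac34\theta\le\alpha+\delta\le\theta,\qquad\delta^2\theta=\zeta\Lambda.\tag{4.1}$$

For $w(x)=\omega(x/\delta)$ and $U_a(\xi)=a+(1-a)^{3/2}\xi$,
$$\int_0^{K\delta}\big[Dw'^2+(\alpha+x)w^2\big]dx=\delta\theta\int_0^K\big[\omega'^2+U_a\omega^2\big]d\xi.\tag{4.2}$$
Let $e_K^-$ be the minimum of the last integral under the condition $\omega(0)=1$. Let $e_K^+$ be the minimum under the further condition $\omega(K)=0$, and $e_\infty$ the minimum for $K=\infty$. For $K=\infty$ the minimizer $w$ is a multiple of $\operatorname{Ai}((\alpha+x)D^{-1/3})$, and the minimum of the left side is $-Dw'(0)$. So the right side of (1.3) equals $2\delta\theta e_\infty$.

We claim that, uniformly in $a\in[0,1]$ and $K\ge2$,
$$0<c\le e_K^-\le e_\infty\le e_K^+\le e_K^-+\frac{16}{K-1},\qquad e_\infty\le2.\tag{4.3}$$
The positive lower bound follows from $U_a\ge3/4$ on $[1,\infty)$. The test function $(1-\xi)_+$ gives $e_\infty\le2$. The two middle inequalities are immediate.

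For the remaining one, the minimizer $\omega$ for $e_K^-$ is nonnegative and convex with $\omega'(K)=0$, hence nonincreasing. Therefore $\omega(K-1)^2\,\frac{K-1}2\,U_a(K-1)\le2$. Replace $\omega$ on $[K-1,K]$ by the linear function which vanishes at $K$. The added energy is at most
$$\omega(K-1)^2\,(1+U_a(K))\le4\,\omega(K-1)^2\,U_a(K-1)\le16/(K-1).$$

In the next two subsections $K$ is fixed.

### 4.2. The Upper Bound

Let $w(x)=\omega(x/\delta)$, where $\omega$ is the minimizer for $e_K^+$, extended by zero. Then $0\le w\le1$. Put $\phi_0=1-w(x)-w(y)$ and $L_0=(\theta/\Lambda)^{1/2}$. By (4.1), eventually $2K\delta<L_0$. Define $\phi\in V$ by
$$\phi=\begin{cases}\phi_0,&L>L_0,\\ \min(1,x/\rho,y/\rho),&L\le L_0,\end{cases}\qquad\rho=\Big(\frac\zeta{L(2\alpha+L)}\Big)^{1/2}.$$
Clearly $\langle\phi\rangle\to1$.

Since $\log(1/L_0)\sim\Lambda$, the diffusion term of $\mathcal E(\phi)$ on $\{L>L_0\}$ equals
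$$2\zeta\int_{L_0}^\infty\frac{e^{-L}}L\,dL\int w'^2dx=(2+o(1))\,D\int w'^2dx .$$
On $\{L\le L_0\}$ it is at most
$$\int_0^{L_0}\frac{2\zeta}{L\rho}\,dL=2\int_0^{L_0}(2\alpha+L)\rho\,dL\le C\sqrt\zeta\,\big(L_0+\sqrt{\alpha L_0}\big)\le C\sqrt{\zeta\theta}=o(\delta\theta).$$

For the reaction term, (2.4) gives $\mathcal R(\phi_0)\le2\int(\alpha+x)w^2dx$. By (2.5) and the preceding estimate,
$$\mathcal R(\phi-\phi_0)\le C\int_0^{L_0}(2\alpha+L)(\rho+K\delta)\,dL=o(\delta\theta).$$
As $\mathcal R^{1/2}$ is a seminorm, (4.2) and Theorem 2.1 yield
$$\lambda\le1/\tau\le2\delta\theta\,(e_K^++o(1)).\tag{4.4}$$

### 4.3. The Lower Bound

Choose $\phi\in V$ with $\phi\ge0$, $\|\phi\|=1$ and $\mathcal E(\phi)\le(1+o(1))\lambda$. By (4.4), $\mathcal E(\phi)\le C\delta\theta$. Taking $b=\delta$ and $M=\Lambda$ in (2.7) and using (4.1), we get
$$\operatorname{Var}\phi\le C(\delta+\delta\Lambda^2+1/\Lambda)\to0 .$$
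Hence $\|\phi-1\|\to0$. After replacing $\phi$ by $\min(\phi,1)$ we have
$$0\le\phi\le1,\qquad\langle\phi\rangle\to1,\qquad\mathcal E(\phi)\le(1+o(1))\lambda\le C\delta\theta .$$

The logarithm arises from averaging over short chains. Put $L_1=\sqrt\theta$, $L_2=1/\Lambda$ and $N=\log(L_2/L_1)$. By (4.1), $N\sim\Lambda$, and eventually $2K\delta<L_1$. Define
$$v(x)=\frac1N\int_{L_1}^{L_2}\phi(x,L-x)\,\frac{dL}L,\qquad0\le x\le K\delta .$$
Then $v\in H^1(0,K\delta)$ and $v(0)=0$. Jensen's inequality gives
$$\zeta\int_{x<y}\frac{|\partial\phi|^2}L\,d\nu\ge\zeta Ne^{-L_2}\int_0^{K\delta}v'^2dx=(1+o(1))\,D\int_0^{K\delta}v'^2dx.\tag{4.5}$$

We now compare $v$ with $\psi=\Pi_y\phi$. Let $h=H_y\phi$, so that $|h|\le1$. By (2.1),
$$\phi(x,y)-\psi(x)=h(x,y)-\int_0^yh(x,z)\,dz .$$
It follows that
$$|v(x)-\psi(x)|^2\le2L_2^2+\frac2N\int_{L_1}^{L_2}h(x,L-x)^2\,\frac{dL}L .$$
In this integral $y=L-x\ge L/2$, so $1/L\le2y/\theta$. Consequently
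$$\int_0^{K\delta}|v-\psi|^2dx\le2K\delta L_2^2+\frac C{N\theta}\,\mathcal E(\phi)=o(\delta).\tag{4.6}$$

Applying (2.1) to $\psi$ gives $|H\psi-(\psi-1)|\le1-\langle\phi\rangle+x$, which is $o(1)$ on $[0,K\delta]$. Together with (4.6), this shows
$$\int_0^{K\delta}|H\psi-(v-1)|^2dx=o(\delta).$$
On this interval $\alpha+x\le(1+K)\theta$, and both $|H\psi|$ and $|1-v|$ are at most $1$. Since $H\psi=\Pi_yH_x\phi$, Jensen's inequality now gives
$$\|\sqrt{\alpha+x}\,H_x\phi\|^2\ge\int_0^{K\delta}(\alpha+x)(H\psi)^2e^{-x}dx\ge\int_0^{K\delta}(\alpha+x)(1-v)^2dx-o(\delta\theta).\tag{4.7}$$

By (4.2) with $w=1-v$, the left sides of (4.5) and (4.7) add up to at least $\delta\theta\,(e_K^--o(1))$. Exchanging $x$ and $y$ gives the same bound for the remaining two terms of $\mathcal E(\phi)$. Therefore
$$\lambda\ge2\delta\theta\,(e_K^--o(1)).\tag{4.8}$$

### 4.4. Summary

By (4.3) we may let $K\to\infty$ in (4.4) and (4.8).

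**Theorem 4.1.** *As $(\alpha,\zeta)\to(0,0)$, both $\lambda$ and $1/\tau$ are asymptotic to the right side of (1.3). In particular, $\lambda\tau\to1$.*

## 5. Proof of the Main Results

We begin with Theorem 1.1. For $\alpha\ge\alpha_0$, Theorems 2.1 and 3.1 give
$$\sup_{t\ge0}|\mu(t)-e^{-t/\tau}|\le\frac1{\alpha\tau}\le C\zeta^{1/2}.$$
To obtain uniformity on $[0,1]$, it suffices by compactness to consider sequences $\zeta_n\to0$ and $\alpha_n\to\alpha_\infty$. If $\alpha_\infty>0$, the preceding estimate applies. If $\alpha_\infty=0$, then $\lambda\tau\to1$ by Theorem 4.1, and Theorem 2.1 gives the assertion.

In Theorem 1.2, formulas (1.2) and (1.3) are Theorems 3.1 and 4.1. For $\alpha=0$ we have $D=\frac\zeta6\log\frac1\zeta$, and
$$-\operatorname{Ai}'(0)/\operatorname{Ai}(0)=3^{1/3}\,\Gamma(2/3)/\Gamma(1/3).$$
This gives (1.4).

It remains to bound $c_1(\alpha,0)=\frac{4\alpha}{\sqrt\pi}\,\mathbb E\sqrt{I_\sigma}$, where $Y$ is stationary. By the Cauchy–Schwarz inequality,
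$$\sqrt{I_t}\ge t^{-1/2}\int_0^tY_r^{-1/2}dr,$$
with strict inequality if $Y$ jumps before time $t$. Hence $\mathbb E\sqrt{I_t}>\sqrt{\pi t}$, and so $c_1(\alpha,0)>2\sqrt{\pi\alpha}$.

For the upper bound, sum (3.3) over all sojourns and use stationarity. Applying the Cauchy–Schwarz inequality for the measure $y^{-1/2}e^{-y}dy$, we obtain
$$c_1(\alpha,0)\le2\int_0^\infty\sqrt{y+2\alpha}\ y^{-1/2}e^{-y}dy\le2\sqrt{\pi(2\alpha+1/2)} .$$
Both theorems are proved. ∎

## References

[1] D. J. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes 22 (1992), 1–16.

[2] M. E. Cates, Reptation of living polymers: dynamics of entangled polymers in the presence of reversible chain-scission reactions, *Macromolecules* 20 (1987), 2289–2296.

[3] M. E. Cates and S. M. Fielding, Rheology of giant micelles, *Adv. Phys.* 55 (2006), 799–879.

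[4] V. Chen, C. T. Drucker, C. Love, J. Peterson and J. D. Peterson, Analytic solution for the linear rheology of living polymers, arXiv:2407.07213 (2024).

[5] B. Efron and I. M. Johnstone, Fisher's information in terms of the hazard rate, *Ann. Statist.* 18 (1990), 38–62.

[6] H. Engler, J. Prüss and G. F. Webb, Analysis of a model for the dynamics of prions II, *J. Math. Anal. Appl.* 324 (2006), 98–117.

[7] R. Granek and M. E. Cates, Stress relaxation in living polymers: results from a Poisson renewal model, *J. Chem. Phys.* 96 (1992), 4758–4767.

[8] J. D. Peterson and M. E. Cates, A full-chain tube-based constitutive model for living linear polymers, *J. Rheol.* 64 (2020), 1465–1496.

[9] J. D. Peterson, W. Zou, R. G. Larson and M. E. Cates, Wormlike micelles revisited: a comparison of models for linear rheology, *J. Non-Newtonian Fluid Mech.* 322 (2023), 105149.

[10] M. S. Turner and M. E. Cates, Linear viscoelasticity of wormlike micelles: a comparison of micellar reaction kinetics, *J. Phys. II France* 2 (1992), 503–519.

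[11] M. S. Turner, C. Marques and M. E. Cates, Dynamics of wormlike micelles: the "bond-interchange" reaction scheme, *Langmuir* 9 (1993), 695–701.
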